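# Horndeski gravity as a MacDowell-Mansouri σ-model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the MacDowell-Mansouri σ-model of Pluzhnikov and Alexeyev the anchor of the Lie algebroid vanishes during inflation, and a scalar-Gauss-Bonnet theory is assembled from several copies of the algebra. We keep the anchor and use one copy, whose flat connections are FLRW spacetimes. We show that every Horndeski theory, in an open region of field space around any of its stable spatially flat cosmologies, is exactly a MacDowell-Mansouri model. Up to an exact form, its Lagrangian is a polynomial of at least second order in the field strengths, with no spacetime Hodge star. The square of a single curvature with constant coupling already inflates. In slow roll it gives $c_S^2=1/3$ and $r=16\varepsilon^2/\sqrt3$, and it can be joined to Einstein gravity without linear instabilities.

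## I. Introduction

The MacDowell-Mansouri (MM) action is the square of a curvature that vanishes on de Sitter space [1]. Its vacuum is therefore fixed by the gauge algebra and has no clock that could end inflation. Several extensions supply an extra field. A dynamical Higgs field of the de Sitter group gives quintessence [2], a shifted translation gauge field gives vector Galileons [3], and a nonlinear function of the MM density gives a particular Horndeski theory [4].

Pluzhnikov and Alexeyev [5] replaced the algebra by a Lie algebroid, following Strobl [6]. They obtained scalar-Gauss-Bonnet inflation and named a Fab Four type model [7] as a further goal. In their inflationary phase, however, the anchor is zero and the kinetic term is added with a Hodge star. The potential and the couplings are the entries of a matrix mixing two copies of the algebra. The two curvatures differ by $e\wedge e$, so they cannot vanish together, and the gauge structure does not select the cosmology.

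In this article the cosmology is the flat connection and the anchor generates its evolution. One copy of the algebroid then covers the whole Horndeski class [8], including the Fab Four and the single-field action of [5]. The simplest member of the construction generates its own kinetic term and potential.

Several ingredients are known. Lie algebroids classify geometries in Cartan's realization problem [9]. The requirement that flat connections solve the field equations is the vacuum condition of the group-manifold approach [10]. We use the Hamilton-Jacobi description of cosmology [11], and our expansion is an exact counterpart of tadpole cancellation in the effective theory of inflation [12]. Horndeski Lagrangians were written with differential forms in [13], though not in terms of gauge curvatures.

In Sec. II we construct the algebroid. Section III gives a necessary and sufficient condition for the MM form and shows that Horndeski theories meet it. Section IV treats inflation, and Sec. V concludes. The derivations are collected in four appendices.

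## II. Lie algebroids and FLRW geometry

A connection on a trivial Lie algebroid over a target $\mathcal M$ consists of scalars $\phi^I$ and one-forms $A^A$. Its field strengths are [6]

$$
\Delta^I=d\phi^I-\rho^I_AA^A,\qquad F^A=dA^A+\tfrac12C^A_{BC}(\phi)A^BA^C ,
$$

with wedge products understood. We call the connection *flat* if both vanish. The functions $\rho$ and $C$ define a Lie algebroid exactly when the flatness equations are compatible with $d^2=0$ [14].

Our conventions are those of [5]. Thus $\eta_{ab}=\mathrm{diag}(-1,1,1,1)$, $A=\frac12\omega^{ab}J_{ab}+e^aP_a$, $E^{ab}=e^ae^b$, and $\mathrm{tr}(U\star V)=-\frac12\epsilon_{abcd}U^{ab}V^{cd}$ with $\epsilon_{0123}=-1$. The tetrad is invertible and all functions are smooth.

We take $\mathcal M=\mathcal P\times\mathbb H^3$. Here $\mathcal P$ is a manifold of Lorentz scalars and $\mathbb H^3$ is the space of future unit vectors $n^a$. Define

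$$
\theta=-n_ae^a,\qquad \sigma^a=e^a-n^a\theta .
$$

Given a vector field $Z$ and functions $H,\lambda,q$ on $\mathcal P$, consider the field strengths

$$
\begin{aligned}
&\Delta(y)=dy-(Zy)\,\theta,\qquad \Delta^a=Dn^a-H\sigma^a,\qquad T^a=De^a,\\
&F^{ab}=R^{ab}-\lambda\,\sigma^a\sigma^b-q\,(n^a\theta\,\sigma^b+\sigma^a n^b\theta),
\end{aligned}\tag{1}
$$

where $y$ is any function on $\mathcal P$. They correspond to

$$
\begin{aligned}
\rho(P_a)&=-n_aZ+H(\delta_a^b+n_an^b)\,\partial/\partial n^b,\\
[P_a,P_b]&=-\lambda J_{ab}+(q-\lambda)(n_an^cJ_{cb}+n_bn^cJ_{ac}).
\end{aligned}
$$

*These data define a Lie algebroid if and only if*

$$
q=ZH+H^2,\qquad Z\kappa=-2H\kappa,\qquad\text{where }\kappa\equiv\lambda-H^2 . \tag{2}
$$

*There are no other algebroids on $\mathcal M$ with the standard action of $J_{ab}$ and no translation part in $[P_a,P_b]$.* The proof is in Appendix A.

On a flat connection $\theta=dt$, and the scalars follow the flow of $Z$. The vector $n^a$ is geodesic and shear-free with expansion $3H$, and the slices have constant curvature $\kappa$. Flat connections are therefore FLRW spacetimes, and each integral curve of $Z$ gives one.

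Conditions (2) imply $Z\lambda=2H(q-\lambda)$. The bracket of [5] has $q=\lambda$, which forces constant curvature. The second term of our bracket is what allows the curvature to evolve.

## III. The Model

From now on $\mathcal P$ is an open part of the half-plane $\{(\phi,v):v>0\}$, and $Z\phi=v$. With $p^a=-vn^a$ we have $\Delta(\phi)=d\phi-p_ae^a$. We call the algebroid *regular* if $(\phi,\kappa)$ are also coordinates on $\mathcal P$, with $\kappa$ ranging at each $\phi$ over an interval containing zero.

By an *MM σ-model* we mean an action

$$
S=\int L_{\rm MM}+B\,\Delta(\phi)+B_a\,T^a . \tag{3}
$$

Here $L_{\rm MM}$ is a Lorentz-invariant polynomial in $e^a$ and the field strengths (1), with coefficients on $\mathcal M$. Each of its terms must contain at least two field strengths. No inverse tetrad or spacetime Hodge star is allowed. The multiplier terms are the usual ones of algebroid gauge theory [6] and of the BF form of MM gravity [15]. As in [1,5], the off-shell symmetries are local Lorentz transformations and diffeomorphisms.

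The multipliers make $\omega$ the Levi-Civita connection and set $p_a=\nabla_a\phi$, so that $X=-\frac12(\partial\phi)^2=v^2/2$. The equations of $\omega$ and $p$ then determine the multipliers algebraically. Hence (3) is equivalent to the metric theory obtained by evaluating $L_{\rm MM}$ on these constraints. Since $L_{\rm MM}$ is of second order, every flat connection with $B=B_a=0$ is a solution.

### A. Scalar-tensor theories in MM form

Let $K_{ij}$ be the extrinsic curvature of the slices of constant $\phi$. The Lagrangians of Gleyzes, Langlois, Piazza and Vernizzi [16] are

$$
\begin{aligned}
\mathcal L={}&A_2+A_3K+A_4(K^2-K_{ij}K^{ij})+B_4\,{}^{(3)}\!R\\
&+A_5(K^3-3KK_{ij}K^{ij}+2K_{ij}K^{jk}K^i_k)+B_5K^{ij}\,{}^{(3)}\!G_{ij},
\end{aligned}\tag{4}
$$

with six functions of $(\phi,v)$. For $X>0$ and up to total derivatives, Horndeski theories are the subclass [16]

$$
A_4=v\,\partial_vB_4-B_4,\qquad A_5=-\tfrac16v\,\partial_vB_5 . \tag{5}
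$$

On an FLRW spacetime with $v=\dot\phi$, the Lagrangian (4) equals

$$
\ell(\phi,v,H,\kappa)=A_2+3A_3H+6A_4H^2+6A_5H^3+(6B_4-3B_5H)\kappa .
$$

Subscripts on $\ell$, and on $\mathcal E$ below, denote partial derivatives in these four variables. The Friedmann equations are

$$
\mathcal E\equiv v\ell_v+H\ell_H-\ell=0,\qquad \frac{d}{dt}(a^3\ell_H)=a^3(3\ell-2\kappa\ell_\kappa). \tag{6}
$$

The scalar equation follows from them because $v\ne0$.

To write the result, go to a frame with $n^a=\delta^a_0$ and define

$$
[xyz]=\tfrac16\epsilon_{ijk}x^iy^jz^k,\qquad [fx]=\tfrac16\epsilon_{ijk}f^{ij}x^k
$$

for spatial one-forms $x,y,z$ and a spatial two-form $f$. These expressions are covariant, since $\epsilon_{ijk}$ is the contraction of $\epsilon_{abcd}$ with $n$. We orient them by $\theta[\sigma\sigma\sigma]=d\mathrm{vol}$. We also need the combination of field strengths

$$
f^{ij}=F^{ij}-H(\Delta^i\sigma^j+\sigma^i\Delta^j)-\Delta^i\Delta^j .
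$$

**Statement 1.** *Fix a regular algebroid. The theory (4) is an MM σ-model on it if and only if all its flat connections solve (6). In that case there is a unique function $W(\phi,\kappa)$ on $\mathcal P$ with*

$$
\partial_\phi W=\ell_v,\qquad 3W-2\kappa\,\partial_\kappa W=\ell_H . \tag{7}
$$

*With $u=\partial_\kappa W$, the constraints in (3) imply*

$$
\mathcal L\,d\mathrm{vol}=L_{\rm MM}+d\big(W[\sigma\sigma\sigma]+u[f\sigma]\big), \tag{8}
$$

$$
L_{\rm MM}=\theta\Big(\tfrac12\ell_{HH}[\Delta\Delta\sigma]+\tfrac16\ell_{HHH}[\Delta\Delta\Delta]+(\ell_{H\kappa}-u)[f\Delta]\Big)-\Delta(u)[f\sigma]. \tag{9}
$$

Necessity holds because flat connections solve (3). Sufficiency is proved in Appendix B. The function $a^3W$ is the Hamilton-Jacobi function of the family of flat connections.

Equation (8) is an exact off-shell identity. It holds for arbitrary curvature and inhomogeneity, as long as $(\phi,v)$ lies in $\mathcal P$. The function $A_2$, which contains the potential and the kinetic term, does not appear explicitly in (9). It has been absorbed into the structure functions and the Hamilton-Jacobi function.

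### B. Existence for all Horndeski theories

It remains to find an algebroid for a given theory. Around a spatially flat solution of a Horndeski theory, tensor and scalar modes have the quadratic Lagrangians [17]

$$
\tfrac18a^3\big(\mathcal G_T\dot h_{ij}^2-\mathcal F_Ta^{-2}(\partial h_{ij})^2\big),\qquad a^3\big(\mathcal G_S\dot\zeta^2-\mathcal F_Sa^{-2}(\partial\zeta)^2\big).
$$

In our variables the coefficients of [16,17] are

$$
\begin{gathered}
\mathcal G_T=-\tfrac16\ell_{HH},\quad \mathcal F_T=2B_4+\dot B_5,\quad \Theta=-\tfrac16\mathcal E_H,\quad \Sigma=\tfrac12(v\mathcal E_v+H\mathcal E_H),\\
\mathcal G_S=\frac{\Sigma\,\mathcal G_T^2}{\Theta^2}+3\mathcal G_T,\qquad \mathcal F_S=\frac1a\frac{d}{dt}\frac{a\,\mathcal G_T^2}{\Theta}-\mathcal F_T .
\end{gathered}\tag{10}
$$

We call a solution *stable* if $\Theta\neq0$ and $\mathcal G_T,\mathcal F_T,\mathcal G_S,\mathcal F_S$ are positive.

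**Statement 2.** *Let a Horndeski theory have a spatially flat solution with $v>0$, $\Theta\ne0$, $\mathcal G_T>0$ and $\mathcal G_S>0$ on a time interval $I$. Suppose that $I$ is compact, or that $I=[t_0,t_f)$ with $t_f\le\infty$ and $\mathcal F_S\ge0$. Then this solution is a flat connection of a regular algebroid on which the theory is the MM σ-model (3), (9).*

The algebroid is built in Appendix C from neighbouring solutions with small spatial curvature. The only possible obstruction is that $v$ may fail to be a coordinate across this family. We find

$$
\partial_\kappa v\big|_{\kappa=0}=\frac{3v\,\mathcal G_T}{2\Theta\,\mathcal G_S}\,Y,\qquad \frac{d}{dt}(aY)=a\mathcal F_S, \tag{11}
$$

where the initial value of $Y$ is free. The absence of gradient instabilities thus keeps the algebroid regular for all later times. The same monotonicity underlies the no-go theorems for nonsingular cosmologies [18].

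Statement 2 allows all four Horndeski functions and makes no assumption on the sign of $H$. It therefore applies to the Fab Four, and to bouncing or genesis stages with $\Theta\neq0$.

The parity-odd coupling of [5] is also included. We have $F^{ab}=R^{ab}-C^ae^b+C^be^a$ with $C^a=\frac12\lambda e^a+(q-\lambda)n^a\theta$. Since $C^ae_a=C^aC_a=0$, and $R^{ab}e_b=0$ for $T=0$, adding $N(\phi)\,\mathrm{tr}(FF)$ adds exactly $N(\phi)\,\mathrm{tr}(RR)$.

## IV. Inflationary Dynamics

We now reverse the construction and start from a simple algebroid. Take $\lambda=\lambda(\phi)>0$ with $\lambda'<0$, and $q=\lambda-v^2$. The bracket is then polynomial in $p$:

$$
[P_a,P_b]=-\lambda(\phi)J_{ab}-p_ap^cJ_{cb}-p_bp^cJ_{ac}.
$$

Like the bracket of [5], it contains one free function. Conditions (2) now determine the anchor uniquely:

$$
H=-\frac{\lambda'}{2v},\qquad Zv=\frac{2v^2}{\lambda'}\Big(\lambda-v^2+\frac{\lambda''}2\Big)-\frac{\lambda'}2 .
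$$

This algebroid is regular on the whole half-plane. Its spatially flat connections obey

$$
H^2=\lambda(\phi),\qquad \dot\phi=-\frac{dH}{d\phi},\qquad \dot H=-\dot\phi^2 . \tag{12}
$$

Any expansion history with $\dot H<0$ arises from a suitable $\lambda$.

For the Lagrangian we take the original MM expression,

$$
L_{\rm MM}=-\tfrac14\mu(\phi)\,\mathrm{tr}(F\star F).
$$

On the constraints $F=R-\lambda E-\Psi$, where $\Psi^{ab}=p^ad\phi\,e^b-p^bd\phi\,e^a$. This has the form of a shifted translation gauge field, as in [3], with the different shift $\sqrt\lambda\,e^a+p^ad\phi/\sqrt\lambda$. In units of $d\mathrm{vol}$ the required traces are

$$
\begin{gathered}
\mathrm{tr}(R\star R)=\tfrac12\mathcal G,\qquad \mathrm{tr}(E\star R)=R,\qquad \mathrm{tr}(E\star E)=12,\\
\mathrm{tr}(\Psi\star R)=-2G^{ab}p_ap_b,\qquad \mathrm{tr}(\Psi\star E)=-12X,\qquad \mathrm{tr}(\Psi\star\Psi)=0,
\end{gathered}
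$$

where $\mathcal G$ is the Gauss-Bonnet density. They give the Horndeski theory

$$
\mathcal L=\mu(\phi)\Big[\tfrac12\lambda R-G^{ab}\nabla_a\phi\nabla_b\phi+6\lambda X-3\lambda^2-\tfrac18\mathcal G\Big]. \tag{13}
$$

The kinetic term, the potential and three of the Fab Four couplings all come from one square. The history (12) is an exact solution for every $\mu(\phi)$.

Define $\varepsilon=-\dot H/H^2$, $\varepsilon_2=\dot\varepsilon/(H\varepsilon)$ and $b=1-\dot\mu/(H\mu)$. Appendix D gives, with no slow-roll approximation,

$$
\begin{aligned}
\mathcal G_T&=\mu H^2(b+\varepsilon), &\mathcal F_T&=\frac1a\frac{d}{dt}(a\mu Hb),\\
\mathcal G_S&=\frac{3\mu H^2\varepsilon^2(b+\varepsilon)}{(b+2\varepsilon)^2},\quad &\mathcal F_S&=\frac1a\frac{d}{dt}\frac{a\mu H\varepsilon^2}{b+2\varepsilon}.
\end{aligned}\tag{14}
$$

For constant $\mu>0$ the squared propagation speeds are

$$
c_T^2=\frac{1-\varepsilon}{1+\varepsilon},\qquad c_S^2=\frac{(1-\varepsilon)(1+2\varepsilon)}{3(1+\varepsilon)}+\frac23\varepsilon_2 .
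$$

*The constant-coupling model is therefore stable whenever $0<\varepsilon<1$ and $\varepsilon_2\ge0$.*

At leading order in slow roll, the spectra are $\mathcal P_T=2H^2/(\pi^2\mathcal F_Tc_T)$ and $\mathcal P_\zeta=H^2/(8\pi^2\mathcal F_Sc_S)$ [17]. Hence

$$
\mathcal P_T=\frac{2}{\pi^2\mu},\qquad \mathcal P_\zeta=\frac{\sqrt3}{8\pi^2\mu\,\varepsilon^2},\qquad r=\frac{16}{\sqrt3}\,\varepsilon^2,\qquad n_s-1=-2\varepsilon_2 . \tag{15}
$$

The tensor amplitude measures the gauge coupling $1/\mu$, and the tensor tilt vanishes at first order. The ratio $r$ is quadratic in $\varepsilon$, in contrast with the canonical value $16\varepsilon$.

### A. An example

Take $\lambda=m^2\phi^2$ with $\phi<0$. Then $H=m|\phi|$, $\dot\phi=m$, $\varepsilon=1/\phi^2$ and $\varepsilon_2=2\varepsilon$. Equation (15) gives the parameter-free relation

$$
r=\frac{(1-n_s)^2}{\sqrt3}.
$$

Planck, SPT, ACT and BICEP/Keck data give $n_s=0.9682\pm0.0032$ and $r<0.034$ [19]. The central value corresponds to $r\simeq5.8\times10^{-4}$, about 62 e-folds before $\varepsilon=1$. The amplitude $\mathcal P_\zeta\simeq2.1\times10^{-9}$ then fixes $\mu\simeq1.7\times10^{11}$. The value $n_s=0.9728$ obtained with DESI data [19] corresponds to $r\simeq4.3\times10^{-4}$ and an earlier exit.

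### B. Exit to Einstein gravity

At constant $\mu$ the coefficient $\mathcal F_T$ vanishes at $\varepsilon=1$, so (13) cannot describe the end of inflation by itself. The general form (9) can.

**Statement 3.** *Let the constant-coupling model be stable on $[t_0,t_1]$. Continue $H(t)>0$ smoothly beyond $t_1$ in any way with $\dot H<0$, and choose $t_2>t_1$. There is an MM σ-model with this history as a stable flat connection. It coincides with (13) for $\phi\le\phi(t_1)$, and with Einstein gravity and a canonical scalar for $\phi\ge\phi(t_2)$.*

The construction is given in Appendix D. After $t_2$ we have $c_T=1$ identically, so the GW170817 bound is met exactly.

## V. Conclusions

A single Lie algebroid with nonzero anchor extends the MM σ-model from scalar-Gauss-Bonnet gravity to the full Horndeski class, without a spacetime Hodge star. The MM form exists precisely when the flat connections solve the Friedmann equations, and linear stability guarantees such an algebroid for the whole future of a solution. The simplest action gives stable inflation with the predictions (15).

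The results concern one scalar with a timelike gradient. For a general theory, the target $\mathcal P$ is a neighbourhood of the chosen trajectory in the $(\phi,v)$ plane, while for (13) it is the whole half-plane. Vanishing torsion is enforced by a multiplier, and the exit from inflation is constructed rather than predicted. We have not addressed multi-field models or the supersymmetric extension considered in [5].

## Appendix A: Algebroid identities

The algebroid identities containing $J_{ab}$ state that $\rho(P_a)$ and $[P_a,P_b]$ are Lorentz equivariant. At $n^a=\delta^a_0$ they are therefore built from $\delta_{ij}$ and $\epsilon_{ijk}$. This fixes the anchor to the form in Sec. II. The curvature of a flat connection must be

$$
R^{ij}=\lambda\sigma^i\sigma^j+c\,\epsilon^{ijk}\theta\sigma_k,\qquad R^{i0}=q\,\sigma^i\theta+c'\epsilon^{ijk}\sigma_j\sigma_k .
$$

The condition $d^2e^a=0$ reads $R^{ab}e_b=0$. Its time component gives $c'=0$, and its spatial components then give $c=0$.

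The flatness equations imply $d\theta=-Dn_a\,e^a=0$ and $D\sigma^a=H\theta\sigma^a$. Thus $d^2y=0$ for every function on $\mathcal P$. The two remaining conditions are

$$
\begin{aligned}
0&=D^2n^a-R^a{}_bn^b=(ZH+H^2-q)\,\theta\sigma^a,\\
0&=DR^{ab}=(Z\lambda+2H\lambda-2Hq)\,\theta\sigma^a\sigma^b .
\end{aligned}
$$

Together they are equivalent to (2).

## Appendix B: Reduction to field strengths

*Hamilton-Jacobi function.* Use $(\phi,\kappa)$ as coordinates, so that $Z=v\partial_\phi-2H\kappa\partial_\kappa$. Let $\Pi=\ell_v$ and $P=\ell_H$, regarded as functions on $\mathcal P$. The first equation in (6) and its $\kappa$ derivative are

$$
\ell=v\Pi+HP,\qquad \ell_\kappa=v\,\partial_\kappa\Pi+H\,\partial_\kappa P . \tag{B1}
$$

The second equation is $ZP+3HP=3\ell-2\kappa\ell_\kappa$. Substituting (B1) and dividing by $v$ gives

$$
\partial_\phi P=\mathcal D\Pi,\qquad \mathcal D\equiv3-2\kappa\partial_\kappa .
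$$

The operator $\mathcal D$ is invertible on smooth functions on an interval containing zero. Its homogeneous solutions are multiples of $|\kappa|^{3/2}$ on each side of zero, and these are not smooth. For $P=P_0+P_1\kappa+\kappa^2Q$, the equation $\mathcal DW=P$ is solved by

$$
W=\tfrac13P_0+P_1\kappa-\kappa^2\int_0^1Q(\phi,\kappa s^2)\,ds .
$$

Since $\mathcal D(\partial_\phi W-\Pi)=0$, we have $\partial_\phi W=\Pi$. This proves (7). Equation (B1) becomes

$$
\ell=v\,\partial_\phi W+HP,\qquad \ell_\kappa=Zu+Hu,\qquad P=3W-2\kappa u . \tag{B2}
$$

*The Lagrangian.* In the frame $n^a=\delta^a_0$, put

$$
\mathcal K^i=Dn^i=H\sigma^i+\Delta^i,\qquad \mathcal R^{ij}=R^{ij}-\mathcal K^i\mathcal K^j=\kappa\sigma^i\sigma^j+f^{ij}. \tag{B3}
$$

The form $\mathcal R^{ij}$ is the curvature of the $SO(3)$ connection $\omega^{ij}$. On the constraints, $\mathcal K$ and $\mathcal R$ restrict to the extrinsic and intrinsic curvature of the slices. Contracting the $\epsilon$ symbols turns (4) into

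$$
\mathcal L\,d\mathrm{vol}=\theta\big(A_2[\sigma\sigma\sigma]+3A_3[\mathcal K\sigma\sigma]+6A_4[\mathcal{KK}\sigma]+6A_5[\mathcal{KKK}]+6B_4[\mathcal R\sigma]-3B_5[\mathcal{RK}]\big).
$$

The brackets are multilinear and symmetric in one-forms. Inserting (B3) therefore produces the finite Taylor series of $\ell$:

$$
\begin{aligned}
\mathcal L\,d\mathrm{vol}=\theta\big(&\ell[\sigma\sigma\sigma]+\ell_H[\Delta\sigma\sigma]+\ell_\kappa[f\sigma]\\
&+\tfrac12\ell_{HH}[\Delta\Delta\sigma]+\tfrac16\ell_{HHH}[\Delta\Delta\Delta]+\ell_{H\kappa}[f\Delta]\big).
\end{aligned}\tag{B4}
$$

*The exact form.* For $T=0$, the $SO(3)$-covariant derivative of $\sigma^i$ is $\theta\mathcal K^i$. That of $\mathcal R^{ij}$ vanishes by the Bianchi identity. Hence

$$
d[\sigma\sigma\sigma]=3\theta[\mathcal K\sigma\sigma],\qquad d[\mathcal R\sigma]=\theta[\mathcal{RK}].
$$

The three-form in (8) is $\Omega=(W-\kappa u)[\sigma\sigma\sigma]+u[\mathcal R\sigma]$. The constraint $d\phi=v\theta$ gives $d(W-\kappa u)=v\,\partial_\phi W\,\theta-\kappa\,du$. Therefore

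$$
\begin{aligned}
d\Omega&=v\,\partial_\phi W\,\theta[\sigma\sigma\sigma]+du\,[f\sigma]+3(W-\kappa u)\,\theta[\mathcal K\sigma\sigma]+u\,\theta[\mathcal{RK}]\\
&=\theta\big((v\,\partial_\phi W+HP)[\sigma\sigma\sigma]+P[\Delta\sigma\sigma]+(Zu+Hu)[f\sigma]+u[f\Delta]\big)+\Delta(u)[f\sigma].
\end{aligned}
$$

By (B2), the first three terms equal the first line of (B4). Subtracting gives (8) and (9).

## Appendix C: Construction of the algebroid

The Jacobian of $(\ell_H,\mathcal E)$ with respect to $(v,H)$ is

$$
J=\ell_{Hv}\mathcal E_H-\ell_{HH}\mathcal E_v=v(\ell_{vH}^2-\ell_{vv}\ell_{HH}).
$$

Equation (10) gives $\Sigma\mathcal G_T+3\Theta^2=vJ/12$. On the given solution we thus have

$$
J=\frac{12\,\Theta^2\mathcal G_S}{v\,\mathcal G_T}\ne0 .
$$

Near this solution the FLRW equations can be solved for $\dot v$ and $\dot H$. Together with $\dot\phi=v$ and $\dot\kappa=-2H\kappa$, they form a smooth system that preserves $\mathcal E=0$.

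At $\phi_0=\phi(t_0)$, choose a function $P_*(\kappa)$ with $P_*(0)$ equal to the value of $\ell_H$ on the solution. For small $\kappa$, solve $\mathcal E=0$ and $\ell_H=P_*(\kappa)$ for $(v,H)$. Evolve these data with $\phi$ as time.

Since $\kappa a^2$ is conserved, the derivative of $\kappa$ with respect to its initial value is positive along the spatially flat solution. Thus $(\phi,\kappa)$ are coordinates on the resulting surface near that solution. The first part of Appendix B applies to this surface. At $\kappa=0$ it gives

$$
\partial_\kappa P=u,\qquad \frac{d}{dt}(au)=a\ell_\kappa,\qquad u(t_0)=P_*'(0).
$$

Differentiate $\ell_H=P$ and $\mathcal E=0$ with respect to $\kappa$ at $\kappa=0$:

$$
\ell_{Hv}\,\partial_\kappa v+\ell_{HH}\,\partial_\kappa H=u-\ell_{H\kappa},\qquad \mathcal E_v\,\partial_\kappa v+\mathcal E_H\,\partial_\kappa H=-\mathcal E_\kappa .
$$

The Horndeski conditions (5) imply $\mathcal E_\kappa=6A_4+18A_5H=-3\mathcal G_T$. Cramer's rule then gives

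$$
\partial_\kappa v=\frac{18\,\Theta Y}{J},\qquad Y\equiv\frac{\mathcal G_T^2}{\Theta}-\frac{u-\ell_{H\kappa}}3 .
$$

Using $\ell_\kappa=6B_4-3B_5H$ and $\ell_{H\kappa}=-3B_5$, we obtain

$$
\frac{d}{dt}(aY)=\frac{d}{dt}\frac{a\mathcal G_T^2}{\Theta}-a(2B_4+\dot B_5)=a\mathcal F_S .
$$

This proves (11).

The slope $P_*'(0)$ is free, and hence so is $Y(t_0)$. If $\mathcal F_S\geq0$, any $Y(t_0)>0$ keeps $Y$ positive. On a compact interval a sufficiently large $Y(t_0)$ does so.

At each $\phi$, restrict to an interval around $\kappa=0$ on which $\partial_\kappa v\neq0$. The surface then projects diffeomorphically onto an open set $\mathcal P$ in the $(\phi,v)$ plane. The flow defines $Z$, and the family defines $H$ and $\kappa$ with $Z\kappa=-2H\kappa$. These data form a regular algebroid whose flat connections solve (6). Statement 1 now yields Statement 2.

## Appendix D: Perturbations and exit

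*Perturbations.* The theory (13) has Horndeski functions

$$
G_2=\mu(6\lambda X-3\lambda^2),\qquad G_3=0,\qquad G_4=\tfrac12\mu\lambda,\qquad G_{5\phi}=\mu,
$$

and a Gauss-Bonnet coupling $\xi=-\mu/8$. Equations (4.4), (4.5), (4.25), (4.26) and (A.16) of [17], with $\lambda=H^2$ and $2X=\varepsilon H^2$, give

$$
\begin{aligned}
\mathcal F_T&=2G_4-2XG_{5\phi}+8\ddot\xi=\mu H^2(1-\varepsilon)-\ddot\mu,\\
\mathcal G_T&=2G_4+2XG_{5\phi}+8H\dot\xi=\mu H^2(b+\varepsilon),\\
\Theta&=2HG_4+\dot G_4+6HXG_{5\phi}+12H^2\dot\xi=\mu H^3(b+2\varepsilon),\\
\Sigma&=XG_{2X}-6H^2G_4-6H\dot G_4-36H^2XG_{5\phi}-48H^3\dot\xi=-3\mu H^4(b+3\varepsilon).
\end{aligned}
$$

The first line equals $a^{-1}d(a\mu Hb)/dt$. Equation (14) follows from (10) and the identities

$$
(b+2\varepsilon)^2-(b+\varepsilon)(b+3\varepsilon)=\varepsilon^2,\qquad \frac{(b+\varepsilon)^2}{b+2\varepsilon}=b+\frac{\varepsilon^2}{b+2\varepsilon}.
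$$

*Exit.* We use the reconstruction method familiar from [18]. For constant $\mu$, the theory (13) has $A_5=B_5=0$ and

$$
A_2=3\mu\lambda(v^2-\lambda),\qquad A_3=-\mu\lambda'v,\qquad B_4=\tfrac12\mu(\lambda-v^2).
$$

Along the continued history set $\dot\phi=\bar v(\phi)=\sqrt{-\dot H}$. For $t\geq t_2$ take

$$
\mathcal L=M^2\big(\tfrac12R+2X-V\big),\qquad V=3H^2-\bar v^2,\qquad M^2=\mathcal G_T(t_1).
$$

The history solves this theory, with $\mathcal G_T=\mathcal F_T=M^2$, $\Theta=M^2H$ and $\mathcal G_S=\mathcal F_S=M^2\varepsilon>0$.

Let $z=a\mathcal G_T^2/\Theta$. Since $a/H$ increases,

$$
z(t_1)=\frac{aM^2}{H}\,\frac{1+\varepsilon}{1+2\varepsilon}\bigg|_{t_1}<\frac{aM^2}{H}\bigg|_{t_2}=z(t_2).
$$

Also $\dot z=a(\mathcal F_S+\mathcal F_T)>0$ at both ends. We may therefore interpolate $z$ smoothly with $\dot z>0$. Next interpolate $\mathcal F_T$ within $(0,\dot z/a)$, and interpolate $\mathcal G_T$ and $\mathcal G_S$ by positive functions. Equation (10) then determines $\Theta>0$ and $\Sigma$, and gives $\mathcal F_S>0$.

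To realize these functions, join $A_2,A_3,B_4$ of the two theories with a cutoff in $\phi$. Keep $A_5=B_5=0$ and the relation (5). With $w=v-\bar v(\phi)$, add

$$
\delta B_4=b_0+b_1w,\qquad \delta A_3=a_1w,\qquad \delta A_2=c_0+c_1w+c_2w^2,
$$

where the coefficients depend on $\phi$. They are fixed one after another:

1. $b_0$ fixes $\mathcal F_T$, in which it has coefficient $2$.
2. $b_1$ fixes $\mathcal G_T$, with coefficient $-2v$.
3. $a_1$ fixes $\Theta$, with coefficient $-v/2$.
4. $c_0$ solves the second equation in (6), with coefficient $3a^3$.
5. $c_1$ solves $\mathcal E=0$, with coefficient $v$.
6. $c_2$ fixes $\Sigma$, with coefficient $v^2$.

No coefficient enters an earlier condition, so the system has a smooth solution. The corrections vanish outside the transition interval, where the conditions already hold.

Finally, apply Appendix C with initial data taken from the algebroid of Sec. IV. There $\partial_\kappa v=v/(2H^2)>0$, so $Y(t_0)>0$. Because $\mathcal F_S>0$ throughout, that algebroid extends along the entire history. Statement 1 then gives the MM action, which proves Statement 3.
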